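\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\mcg}{MCG}

\title{Self-Similar Surfaces: Products of Two Translations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malestein and Tao proved that the orientation-preserving homeomorphism group and the mapping class group of a uniformly self-similar surface are uniformly perfect and normally generated by an involution. We give a short proof, using only the classification of surfaces, which also improves the known bounds: every element is a single commutator and a product of four conjugates of one involution. Both statements come from writing each homeomorphism as a product of two translations.
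\end{abstract}

\section{Introduction}

Let $\Sigma$ be a connected, oriented surface without boundary. We write $G(\Sigma)$ for either its group $\Homeo^+(\Sigma)$ of orientation-preserving homeomorphisms or its mapping class group $\mcg(\Sigma)$. When $\Sigma$ has infinite type both groups are uncountable, and one way to measure their complexity is to count the commutators, or the involutions, needed to write an element.

Malestein and Tao \cite{MT24} bounded both counts for \emph{uniformly self-similar} surfaces. These are the surfaces of genus zero or infinity whose ends space is self-similar, in the sense of Mann and Rafi \cite{MR23}, and has infinitely many maximal points. The basic example is the complement of a Cantor set in the sphere. Their main theorem says that $G(\Sigma)$ is then normally generated by one involution, and that each element is a product of at most $3$ commutators and of at most $12$ involutions. We give a simpler proof, which yields the following sharper statement.

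\begin{introthm}\label{thm:main}
If $\Sigma$ is uniformly self-similar, then $G(\Sigma)$ contains an involution $\tau$ such that every element of $G(\Sigma)$ is a product of four conjugates of $\tau$. Moreover, every element of $G(\Sigma)$ is a single commutator. In particular, $G(\Sigma)$ is generated by involutions, normally generated by one involution, and uniformly perfect.
\end{introthm}

Here is the argument. Cut $\Sigma$ into a bi-infinite row of subsurfaces, each having two boundary circles and a maximal end, and call a homeomorphism that shifts such a row by one step a \emph{translation}. All translations are conjugate, and each is a product of two conjugate involutions. Given $f$, we find a translation $t$ such that $tf$ is again a translation. Then $f=t^{-1}(tf)$ is at once a commutator and a product of four involutions. If $f$ moves a maximal end, $t$ is found by a single change of coordinates. This case is already enough for the theorem of Malestein and Tao (Remark~\ref{rem:onecase}). If $f$ fixes the maximal ends, any translation that outruns $f$ will do.

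The proof in \cite{MT24} has four stages: a back-and-forth construction on the ends space, the identification of $\Sigma$ with a symmetric model surface, a fragmentation of $f$ into maps supported in half-spaces, and an infinite-product swindle for each fragment. Vlamis \cite[Theorem 8.1]{Vla23} lowered the bounds to $2$ commutators and $8$ involutions, which are the best previous bounds we know of. His proof uses a structure theory of stable sets and a version of Anderson's method \cite{And58}, following Calegari and Chen \cite{CC22}. It also covers non-orientable surfaces and determines all normal generators, neither of which we attempt. The proof below needs no model surface, no fragmentation and no commutator identity, and the back-and-forth construction is replaced by one shift. What remains of the swindle is the standard fundamental domain argument showing that translations are conjugate.

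Several of the ideas are borrowed. The plan of making $t$ and $tf$ conjugate by giving both north--south dynamics is due to Tsuboi \cite{Tsu13}, who applied it to spheres and Menger compacta. Bhat and Vlamis \cite{BV23} carried it over to Euclidean spaces and annuli, and our Lemma~\ref{lem:conjugate} and Proposition~\ref{prop:fixed} are adapted from their arguments. The shift in Lemma~\ref{lem:clopen} is the familiar absorption trick; compare \cite[Lemma 4.18]{MR23}. Obtaining a shift from two half-turns is an idea used in \cite{MT24}. The main new step is Proposition~\ref{prop:moved}. Where the arguments for spheres and Euclidean spaces correct $t$ infinitely many times, it conjugates $t$ once.

Section~\ref{sec:prelim} recalls the definitions and the classification of surfaces, and proves the two facts we need about self-similar ends spaces. Section~\ref{sec:generation} proves Theorem~\ref{thm:main}.

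\section{Preliminaries}\label{sec:prelim}

\subsection{The order on an ends space}

By an \emph{ends space} we mean a compact, metrizable, totally disconnected space $E$ together with a closed subset $F$. Homeomorphisms between subsets of $E$ are required to respect membership in $F$, and neighborhoods in $E$ are taken to be clopen. A \emph{copy} of a clopen set $V$ is a clopen subset of $E$ homeomorphic to $V$.

The following notions are from \cite{MR23}. Write $x\preceq y$ if every neighborhood of $y$ contains a copy of some neighborhood of $x$. A point $x$ is \emph{maximal} if $x\preceq y$ implies $y\preceq x$. The ends space is \emph{self-similar} if, in every partition of $E$ into finitely many clopen sets, some part contains a copy of $E$. It is \emph{uniformly self-similar} if it also has infinitely many maximal points. (The formal definition in \cite{MT24} asks for a Cantor set of maximal points. Lemma~\ref{lem:maximal} shows that this is the same condition.)

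\subsection{Classification of surfaces}

The ends of a surface $\Sigma$ form an ends space $E(\Sigma)$, in which $F$ is the set of ends accumulated by genus. The set $F$ is empty exactly when the genus is finite. We call $\Sigma$ \emph{uniformly self-similar} if $E(\Sigma)$ is uniformly self-similar and the genus of $\Sigma$ is zero or infinite.

All our subsurfaces are closed subsets with compact boundary, and their boundaries carry the induced orientation. The ends of a subsurface $P$ form a clopen subset $E(P)$ of $E(\Sigma)$, and we say that $P$ \emph{contains}, or is a \emph{neighborhood} of, each of them. Every end has arbitrarily small neighborhoods bounded by a single circle. We use the classification of surfaces in the following form.

\begin{theorem}[Ker\'ekj\'art\'o \cite{Ker23}, Richards \cite{Ric63}]\label{thm:classification}
Let $P$ and $Q$ be connected, oriented surfaces with compact boundary, having the same genus and homeomorphic ends spaces. Then every orientation-preserving homeomorphism $\partial P\to\partial Q$ extends to an orientation-preserving homeomorphism $P\to Q$.
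\end{theorem}

The references treat surfaces without boundary, and this version follows in the usual way. Cap off $P$ and $Q$ with discs, and extend the boundary map over the discs. The capped surfaces are homeomorphic, and the homeomorphism can be chosen to preserve orientation because every orientable surface has a mirror symmetry. By the disc theorem, an isotopy makes it agree with the given map on the discs.

\subsection{Clopen sets in a self-similar ends space}

In this subsection $E$ is uniformly self-similar. Both lemmas are known (see \cite[Section 2]{MT24}), and we include short proofs.

\begin{lemma}\label{lem:maximal}
A point of $E$ is maximal if and only if each of its neighborhoods contains a copy of $E$. Every maximal point is a limit of other maximal points.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points all of whose neighborhoods contain a copy of $E$. If $Z$ were empty, compactness would give a finite clopen partition of $E$ with no part containing a copy of $E$. So there is some $z\in Z$. A point of $Z$ dominates every point of $E$, and so is maximal. Conversely, if $x$ is maximal then $x\preceq z$ gives $z\preceq x$. Thus every neighborhood of $x$ contains a copy of a neighborhood of $z$, and hence a copy of $E$.

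Membership in $Z$ is a local property, so every copy of $E$ contains infinitely many points of $Z$. This gives the second statement.
\end{proof}

\begin{lemma}\label{lem:clopen}
If two clopen sets $U,V\subset E$ each contain a maximal point, then $U\cong V$.
\end{lemma}

\begin{proof}
Let $x\in U$ be maximal. By Lemma~\ref{lem:maximal}, there are distinct maximal points of $U\setminus\{x\}$ converging to $x$, and their neighborhoods contain copies of $E$, hence of $V$. So $U\setminus\{x\}$ contains disjoint copies $V_1,V_2,\dots$ of $V$ that converge to $x$. Map the abstract disjoint union $U\sqcup V$ to $U$ by homeomorphisms $V\to V_1$ and $V_n\to V_{n+1}$, and by the identity elsewhere. This bijection respects $F$ and is continuous because $V_n\to x$. Hence $U\cong U\sqcup V$, and by symmetry $V\cong U\sqcup V$.
\end{proof}

\section{Generating the homeomorphism group}\label{sec:generation}

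Fix a uniformly self-similar surface $\Sigma$ and put $G=\Homeo^+(\Sigma)$. We first define translations and show that they form one conjugacy class, consisting of products of two involutions. We then write every element of $G$ as a product of two of them.

\begin{definition}
For a subsurface $H$, let $H^*$ be the closure of its complement. As in \cite{MT24}, $H$ is a \emph{half-space} if $\partial H$ is a single circle and both $H$ and $H^*$ contain maximal ends. Two half-spaces $X,Y$ are \emph{separated} if they are disjoint and $X^*\cap Y^*$ contains a maximal end. In that case $X^*\cap Y^*$ is the \emph{band} between them.
\end{definition}

Every maximal end has arbitrarily small half-space neighborhoods, and by Lemma~\ref{lem:maximal} every half-space contains infinitely many maximal ends. A band has two boundary circles. It is connected, since a path that enters $X$ or $Y$ can be rerouted along $\partial X$ or $\partial Y$.

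\begin{lemma}\label{lem:band}
If $P$ and $Q$ are bands, then every orientation-preserving homeomorphism $\partial P\to\partial Q$ extends to an orientation-preserving homeomorphism $P\to Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:clopen}, $E(P)\cong E(\Sigma)\cong E(Q)$. If $\Sigma$ has genus zero, so do $P$ and $Q$. Otherwise all three have ends accumulated by genus, and so have infinite genus. Apply Theorem~\ref{thm:classification}.
\end{proof}

\begin{definition}
A \emph{chain} is a sequence $(H_n)_{n\in\Z}$ of half-spaces such that $H_n^*$ and $H_{n+1}$ are separated for all $n$, and $\bigcap_n H_n=\bigcap_n H_n^*=\emptyset$. An element $t\in G$ is a \emph{translation} along this chain if $t(H_n)=H_{n+1}$ for all $n$.
\end{definition}

The half-spaces in a chain decrease as $n$ grows. The bands $P_n=H_n\cap H_{n+1}^*$ form a locally finite cover of $\Sigma$, and overlap only in the circles $P_{n-1}\cap P_n=\partial H_n$. If $(H_n)$ is a chain, then so are $(H_{n+1})$, $(H_{2n})$ and $(H_{-n}^*)$. A conjugate of a translation is a translation.

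\begin{lemma}\label{lem:chains}
\leavevmode
\begin{enumerate}
\item[(a)] If $(H_n)$ and $(K_n)$ are chains, then every orientation-preserving homeomorphism $\partial H_0\to\partial K_0$ extends to some $g\in G$ with $g(H_n)=K_n$ for all $n$.
\item[(b)] If $X$ and $Y$ are separated, there is a translation along a chain with $H_0=X^*$ and $H_1=Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose orientation-preserving homeomorphisms $\partial H_n\to\partial K_n$ for $n\neq0$, and extend over each band by Lemma~\ref{lem:band}.

(b) Choose half-spaces $Y=H_1,H_2,\dots$ shrinking to a maximal end of $Y$, each lying in the interior of its predecessor and omitting a maximal end of that predecessor. In the same way choose $X=H_0^*,H_{-1}^*,\dots$ shrinking to a maximal end of $X$. This is a chain, and (a) with $K_n=H_{n+1}$ gives the translation.
\end{proof}

\begin{lemma}\label{lem:conjugate}
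Any two translations are conjugate in $G$.
\end{lemma}

\begin{proof}
Let $s$ and $t$ be translations along chains $(H_n)$ and $(K_n)$, with bands $P_n$ and $Q_n$. Choose an orientation-preserving homeomorphism $c_0\colon\partial H_0\to\partial K_0$, and define $c_0$ on $\partial H_1$ to be $tc_0s^{-1}$. Lemma~\ref{lem:band} extends this to $c_0\colon P_0\to Q_0$. The maps $t^nc_0s^{-n}\colon P_n\to Q_n$ agree on the common circles, so they define $c\in G$, and $cs=tc$.
\end{proof}

\begin{lemma}\label{lem:involution}
There is an involution $\tau\in G$, exchanging a half-space $H$ with $H^*$, such that every translation is a product of two conjugates of $\tau$.
\end{lemma}

\begin{proof}
Let $s$ be a translation along a chain $(H_n)$. A reflection of the circle $\partial H_0$ is orientation-preserving as a map $\partial H_0\to\partial H_0^*$. By Lemma~\ref{lem:chains}(a), it extends to $g\in G$ with $g(H_n)=H_{-n}^*$. Define $\tau$ to be $g$ on $H_0$ and $g^{-1}$ on $H_0^*$; the two agree on $\partial H_0$. Then $\tau$ is an involution, and it exchanges $H_n$ with $H_{-n}^*$ for all $n\geq 0$, hence for all $n$. So $(s\tau s^{-1})\tau$ sends $H_n$ to $H_{n+2}$, and is a translation along $(H_{2n})$. By Lemma~\ref{lem:conjugate}, every translation is conjugate to it.
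\end{proof}

\subsection{Two translations suffice}

\begin{proposition}\label{prop:moved}
If $f\in G$ moves a maximal end, then there is a translation $t$ such that $tf$ is a translation.
\end{proposition}

\begin{proof}
Take a half-space neighborhood $A$ of that end, so small that $A$ and $f(A)$ are separated. Choose disjoint half-spaces $X,Y$ in the interior of $A$. They are separated, as $X^*\cap Y^*$ contains $A^*$. By Lemma~\ref{lem:chains}(b), there is a translation $s$ along a chain with $H_0=X^*$ and $H_1=Y$. Each $H_n$ either contains $A^*$ or is disjoint from it. Therefore
\begin{equation}\label{eq:agree}
\text{every $u\in G$ that agrees with $s$ on $A$ is a translation along $(H_n)$,}
\end{equation}
because $s^{-1}u$ is the identity on $A$ and so preserves each $H_n$.

Now $s(A^*)\subset Y\subset A$. So the half-spaces $f(A)$ and $s(A^*)$ are disjoint from each other and from $X$, and hence are separated. Lemma~\ref{lem:chains}(b) gives a translation $r$ taking $f(A)^*$ onto $s(A^*)$, which means that $r(f(A))=s(A)$. Thus $r^{-1}sf^{-1}$ preserves $f(A)$. Define $h$ to be the identity on $A$ and $r^{-1}sf^{-1}$ on $f(A)$, and extend it over the band between them by Lemma~\ref{lem:band}.

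On $A$ we have $rhfh^{-1}=rhf=s$, so $rhfh^{-1}$ is a translation by \eqref{eq:agree}. Its conjugate $(h^{-1}rh)f$ is then a translation too, and we take $t=h^{-1}rh$.
\end{proof}

\begin{proposition}\label{prop:fixed}
If $f\in G$ fixes every maximal end, then there is a translation $t$ such that $tf$ is a translation.
\end{proposition}

\begin{proof}
Choose a half-space $H_0$, a maximal end $p$ of $H_0$ and a maximal end $q$ of $H_0^*$. Build a chain as in Lemma~\ref{lem:chains}(b), with $H_1,H_2,\dots$ shrinking to $p$ and $H_{-1}^*,H_{-2}^*,\dots$ shrinking to $q$. Since $f$ fixes $p$ and $q$, we can make each new term so small that
\[
f(H_{n+1})\subset H_n \quad (n\geq0),\qquad f^{-1}(H_n^*)\subset H_{n+1}^* \quad (n<0).
\]
Passing to complements in the second condition shows that $f(H_{n+1})\subset H_n$ for every $n$.

By Lemma~\ref{lem:chains}(a), there is $t\in G$ with $t(H_n)=H_{n+2}$ for all $n$. It is a translation along $(H_{2n})$, and $u=tf$ satisfies $u(H_n)\subset H_{n+1}$. Put $K_n=u^n(H_0)$. Since $K_1\subset H_1$, the half-spaces $K_0^*$ and $K_1$ are separated, and hence so are $K_n^*$ and $K_{n+1}$ for all $n$. For $n\geq0$ we have $K_n\subset H_n$ and $K_{-n}\supset H_{-n}$, so $\bigcap_n K_n=\bigcap_n K_n^*=\emptyset$. Thus $(K_n)$ is a chain, and $u$ is a translation along it.
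\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in G$. By the two propositions, there is a translation $t$ such that $tf$ is a translation. Lemma~\ref{lem:involution} shows that $f=t^{-1}(tf)$ is a product of four conjugates of $\tau$. Lemma~\ref{lem:conjugate} gives $tf=ctc^{-1}$ for some $c\in G$, so $f=t^{-1}ctc^{-1}$ is a commutator.

Both factorizations pass to the quotient $\mcg(\Sigma)$. The class of $\tau$ has order exactly two there, since $\tau$ acts nontrivially on the ends.
\end{proof}

\begin{remark}\label{rem:onecase}
Proposition~\ref{prop:fixed} serves only to sharpen the constants. If $f$ fixes every maximal end, then Proposition~\ref{prop:moved} applies to both factors of $f=\tau\cdot\tau f$. So that proposition by itself gives the bounds of $2$ commutators and $5$ conjugates of $\tau$.
\end{remark}

As in \cite{MT24}, the theorem descends to ends spaces.

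\begin{corollary}
If $(E,F)$ is a uniformly self-similar ends space, then the conclusions of Theorem~\ref{thm:main} hold for the group of homeomorphisms of $E$ preserving $F$.
\end{corollary}

\begin{proof}
By \cite{Ric63}, $(E,F)$ is the ends space of an oriented surface $\Sigma$ of genus zero or infinity, and $\Homeo^+(\Sigma)$ maps onto the group in question. The image of $\tau$ is nontrivial, so Theorem~\ref{thm:main} passes to this quotient.
\end{proof}

\end{document}
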